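# A short proof of Brownian wandering for the Hawkes neural-field front

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luçon and Poquet proved that the front of a network of Hawkes processes with mesh $\varepsilon$ moves, on the time scale $1/\varepsilon$, like a Brownian motion with drift. We give a short, self-contained proof. It applies Dynkin's formula to two explicit functions, the cube of a norm and a quadratic polynomial, and concludes with the martingale central limit theorem. It uses no isochron map, time discretisation or concentration inequality, and it works under weaker hypotheses. We also show that the drift is strictly positive under the original hypotheses.

## 1. The theorem

### The model

Let $W(x)=e^{-|x|/\sigma}/(2\sigma)$, with $\sigma>0$. Let $f:\mathbb R\to[0,1]$ be $C^3$, with $f'>0$ and with $f''$, $f'''$ bounded (so $f'$ is bounded too). Assume that $f(z)-z$ has exactly three zeros $a_1<a<a_2$, that $f'(a_1),f'(a_2)<1<f'(a)$, and that
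$$\int_{a_1}^{a_2}(z-f(z))\,dz=0. \tag{1}$$
The *front* $u$ is the increasing solution of $u=W*f(u)$ with $u(-\infty)=a_1$, $u(0)=a$ and $u(+\infty)=a_2$ (Ermentrout and McLeod [2]). Write $u_\theta=u(\cdot-\theta)$.

Put $\ell=\varepsilon^{-\beta}$, $N=\lfloor \ell/\varepsilon\rfloor$, $x_j=j\varepsilon$ and $I_j=[x_j-\varepsilon/2,x_j+\varepsilon/2)$. The counting processes $Z_j$, $j\in\mathbb Z$, are obtained by thinning independent Poisson measures and have intensities $\lambda_{j,t}=f(U_{j,t-})$. For a given initial profile $\phi^\varepsilon$, the potentials are
$$U_{i,t}=e^{-t}\phi^\varepsilon(x_i)+\varepsilon\sum_{j\in\mathbb Z}W(x_i-x_j)\int_0^te^{-(t-s)}\,dZ_{j,s}\qquad(|i|\le N),$$
with $U_{i,t}=a_1$ for $i<-N$ and $U_{i,t}=a_2$ for $i>N$. The voltage profile is $U_t=\sum_{i\in\mathbb Z}U_{i,t}\mathbf 1_{I_i}$.

**Theorem 1.** *Let $0<\beta<1/3$. Suppose that the functions $\phi^\varepsilon$ are uniformly Lipschitz and that $\|\phi^\varepsilon-u\|_{L^2}\to0$. Then, as $\varepsilon\to0$:*

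*(i) For every $T_0>0$, $\sup_{t\le T_0}\|U_t-u\|_{L^2}\to0$ in probability.*

*(ii) For every $T>0$ there are càdlàg processes $\psi^\varepsilon$, converging in law to a standard Brownian motion on $[0,T]$, such that*
$$\sup_{r\le T}\big\|U_{r/\varepsilon}-u_{\bar v r+\varrho\psi^\varepsilon_r}\big\|_{L^2}\to0\quad\text{in probability}.$$
*The constant $\bar v$ depends only on $f$ and $\sigma$ and is given by (16) below, and*
$$\varrho^2=\frac{\int (u')^2f(u)}{\big(\int (u')^2f'(u)\big)^2}.$$

### Previous work and what is new

Luçon and Poquet [1, Theorem 2.4] proved (i) and (ii) under three further assumptions:

- $\beta<1/24$;
- $\|\phi^\varepsilon-u\|_{L^2}\le C\varepsilon^{\beta_0}$ for a suitable $\beta_0>0$;
- **(S)** $f(a+z)-a$ is odd in $z$, and $f$ is concave on $[a,\infty)$.

Condition (S) implies (1). Their formula for $\varrho$ has $W*(f'(u)u')$ in the numerator, and this function equals $u'$. So Theorem 1 contains their theorem.

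To my knowledge, theirs is the only existing proof. It builds on the finite-time limit of [4], the spectral gap of Lang and Stannat [3], and the result on the circle of [5]. Like the works [6, 7, 8] on other models, it applies Itô's formula to the isochron map, which assigns to a profile its limiting position under the deterministic flow. In [1] this requires three derivatives of that map and quantitative estimates on their spatial decay. Stability is obtained by induction over about $1/\varepsilon$ time windows, with exponential bounds on a stochastic convolution. The leading lattice error is cancelled using (S).

The main contribution here is a proof that needs none of these steps. It rests on three choices.

1. **The norm.** We work in the Hilbert space with reproducing kernel $W$, an idea used for neural fields by Kuehn and Tölle [9]. The linearisation at every translate of $u$ is then self-adjoint, the norm controls the supremum, and lattice errors are ordinary quadrature errors.
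2. **The phase.** We define it by a relaxation ODE, as Krüger and Stannat [10] do. One inequality for the cube of the remainder then gives stability and bounds all later errors.
3. **The corrector.** The drift of the phase has a quadratic term (compare [12]), which we remove by a perturbed test function [11]. We build the corrector from the *lattice* operator, boundary included. The cancellation is then exact, and the continuum limit needs only dominated convergence.

We use no result of [1], and we prove the spectral gap. Apart from elementary martingale calculus, the only probabilistic input is the following special case of [13, Theorem 7.1.4].

**Martingale central limit theorem.** *Let $M^\varepsilon$ be square-integrable càdlàg martingales on $[0,T]$, starting at $0$, with continuous predictable brackets. Suppose that their jumps are bounded by constants tending to $0$, and that $\langle M^\varepsilon\rangle_r\to r$ in probability for each $r$. Then $M^\varepsilon$ converges in law to a standard Brownian motion.*

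Sections 2–6 prove Theorem 1. Section 7, which the proof does not need, identifies $\bar v$ with the constant of [1] and determines its sign. Throughout, $\varepsilon$ is small, and the constants $C,c>0$ do not depend on $\varepsilon$, $t$ or $\theta$.

## 2. Deterministic preliminaries

### The front

The kernel $W$ is the Green function of $1-\sigma^2\partial_x^2$, so $\sigma^2u''=u-f(u)$. Hence $\sigma u'=\sqrt{2G(u)}$, where $G(z)=\int_{a_1}^z(y-f(y))\,dy$. By the assumptions on $f$, the function $G$ is positive on $(a_1,a_2)$ and has nondegenerate double zeros at both ends. So $u'$ is positive and comparable to the distance from $u$ to $\{a_1,a_2\}$. Therefore $u$ approaches its limits exponentially fast, and by the equation its first four derivatives decay exponentially.

Put $p=u'$ and $m=f'(u)$, so that
$$p=W*(mp),\qquad m'=f''(u)\,p.$$
As for $u$, a subscript on $p$, $m$ or $W$ denotes translation.

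### The space

Let $H=H^1(\mathbb R)$, with $\langle g,h\rangle=\int(gh+\sigma^2g'h')$ and norm $\|\cdot\|$. Translations are isometries, and
$$\langle W_y,h\rangle=h(y),\qquad \langle W*g,h\rangle=\int gh,\qquad \|h\|_\infty\le C\|h\|,\qquad\|h^2\|\le C\|h\|^2 .$$
Let $n=\|p\|^2=\int mp^2$. The operators
$$Lh=-h+W*(mh),\qquad Ah=-Lh+\langle h,p\rangle p$$
are bounded and self-adjoint on $H$, and $Lp=0$.

**Lemma 2.** *There is $\kappa>0$ such that, for all $h\in H$,*
$$\langle Ah,h\rangle=\|h\|^2-\int mh^2+\langle h,p\rangle^2\ge2\kappa\|h\|^2 .$$

*Proof.* The function $\omega=p'/p$ is bounded, and $\sigma^2(\omega'+\omega^2)=1-m$. Integration by parts gives the classical ground-state identity
$$q(h):=\|h\|^2-\int mh^2=\sigma^2\int(h'-\omega h)^2 .$$
So $q\ge0$, and $q$ vanishes only on multiples of $p$.

If the lemma fails, there are unit vectors $h_k$, converging weakly to some $h$, with $q(h_k)\to0$ and $\langle h_k,p\rangle\to0$. Then $\langle h,p\rangle=0$, and $q(h)=0$ by weak lower semicontinuity, so $h=0$. Thus $h_k\to0$ pointwise and boundedly, which gives $\limsup\int mh_k^2\le\max_i f'(a_i)<1$. This contradicts $q(h_k)\to0$. ∎

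### Quadrature

Let $D=\bigcup_{|j|\le N}I_j$. For $g$ defined at the points $x_j$ with $|j|\le N$, put
$$|g|_\varepsilon^2=\varepsilon\sum_{|j|\le N}g(x_j)^2,\qquad Sg=\varepsilon\sum_{|j|\le N}g(x_j)W_{x_j}.$$
Then $\langle Sg,h\rangle=\varepsilon\sum_{|j|\le N}(gh)(x_j)$ is a Riemann sum. For $g,h\in H$ it differs from $\int_Dgh$ by at most $\varepsilon\int|(gh)'|\le C\varepsilon\|g\|\|h\|$. Taking $g=h$, and then using duality, we get
$$|h|_\varepsilon\le C\|h\|,\qquad \|Sg\|\le C|g|_\varepsilon, \tag{2}$$
$$\|Sg-W*g\|\le C\varepsilon\|g\|+\|g\|_{L^2(D^c)}\qquad(g\in H). \tag{3}$$

We need one second-order estimate. Uniformly in $i$ and $\theta$,
$$\varepsilon\sum_{j\in\mathbb Z}W(x_i-x_j)f(u_\theta(x_j))=u_\theta(x_i)+O(\varepsilon^2). \tag{4}$$
Indeed, the left side is the trapezoidal rule for $g=W_{x_i}f(u_\theta)$, whose integral is $u_\theta(x_i)$. The only kink of $g$ is at the node $x_i$, so the error is at most $\frac{\varepsilon^2}8\int_{\mathbb R\setminus\{x_i\}}|g''|$.

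The lattice version of $A$ at position $\theta$ is
$$A^\varepsilon_\theta h=h-S(m_\theta h)+\langle h,p_\theta\rangle p_\theta .$$
It is self-adjoint and uniformly bounded. Since $m>0$, we have $\langle S(m_\theta h),h\rangle\le\int_{\mathbb R} m_\theta h^2+C\varepsilon\|h\|^2$. Lemma 2 therefore gives
$$\langle A^\varepsilon_\theta h,h\rangle\ge\kappa\|h\|^2\qquad\text{for all }\theta\in\mathbb R,\ h\in H. \tag{5}$$

## 3. Phase and remainder

We represent a spike of neuron $j$ by the vector $k_j\in H$ defined by
$$k_j=\varepsilon W_{x_j}\quad(|j|\le N),\qquad k_j=\varepsilon e^{-(|x_j|-x_N)/\sigma}\,W_{\pm x_N}\quad(\pm j>N).$$
Because $W$ is exponential, $k_j(x_i)=\varepsilon W(x_i-x_j)$ for all $j$ and all $|i|\le N$. Also
$$\|k_j\|\le C\varepsilon,\qquad\sum_{|j|>N}\|k_j\|\le C,\qquad\sum_j\|k_j\|^2\le C\varepsilon\ell. \tag{6}$$

Write $\bar\lambda_j=f(u_\theta(x_j))$, which is a function of $\theta$. Define the phase $\theta_t\in\mathbb R$ and the remainder $Y_t\in H$ by $\theta_0=0$, $Y_0=0$ and
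$$\dot\theta=-\langle Y,p_\theta\rangle,\qquad dY=(\dot\theta\,p_\theta-Y)\,dt+\sum_jk_j\,(dZ_j-\bar\lambda_j\,dt). \tag{7}$$
Since $\sum_j\|k_j\|<\infty$ and $\lambda_j\le1$, the process $K=\sum_jk_jZ_j$ has locally finite variation. The pair $(\theta,Y-K)$ solves a pathwise ODE whose right side is locally Lipschitz with linear growth. So (7) has a unique global adapted solution.

This pair tracks the network. For $|i|\le N$, let $\xi_t(x_i)=U_{i,t}-u_{\theta_t}(x_i)-Y_t(x_i)$. In the equation for $\xi$, the jumps cancel and so do the terms containing $\dot\theta$. By (4), what remains is
$$\dot\xi(x_i)=-\xi(x_i)+\sum_jk_j(x_i)\bar\lambda_j-u_\theta(x_i)=-\xi(x_i)+O(\varepsilon^2).$$
Using the Lipschitz assumption to estimate $\xi_0$, we obtain
$$|\xi_t|_\varepsilon\le\delta e^{-t}+C\varepsilon^2\sqrt\ell,\qquad \delta:=|\phi^\varepsilon-u|_\varepsilon\le\|\phi^\varepsilon-u\|_{L^2}+C\varepsilon\sqrt\ell\to0. \tag{8}$$
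Since $u$ is Lipschitz and has exponential tails, it follows that
$$\|U_t-u_{\theta_t}\|_{L^2}\le C\big(\|Y_t\|+\delta+\varepsilon\sqrt\ell\big)\qquad\text{whenever }|\theta_t|\le\ell/2. \tag{9}$$

Fix $T>0$. For a constant $\eta\in(0,1]$ to be chosen in Section 4, let
$$\tau=(T/\varepsilon)\wedge\inf\{t:\|Y_t\|\ge\eta\ \text{ or }\ |\theta_t|\ge\ell/2\}.$$
The estimates on drifts and brackets below hold for almost every $t<\tau$, with constants independent of $\eta$. We measure all errors by
$$R_t=\|Y_t\|^3+(\varepsilon\ell)^{3/2}+\delta e^{-t}.$$
By (8) and Young's inequality,
$$|\xi|_\varepsilon+e^{-c\ell}+\varepsilon\ell\,(\|Y\|+\varepsilon)=O(R). \tag{10}$$

The drift of $Y$ is $b=\dot\theta p_\theta-Y+\sum_j(\lambda_j-\bar\lambda_j)k_j$.

**Lemma 3.** *We have*
$$b=-A^\varepsilon_\theta Y+\tfrac12S\big(f''(u_\theta)Y^2\big)+O(R)\ \text{ in }H,\qquad \sum_j|\lambda_j-\bar\lambda_j|\,\|k_j\|^2=O(R).$$

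*Proof.* For $|j|>N$ we have $|x_j-\theta|\ge\ell/2$, so $\lambda_j-\bar\lambda_j=O(e^{-c\ell})$. By (6), these indices contribute $O(R)$ to both expressions.

For $|j|\le N$, Taylor's formula gives, with all functions evaluated at $x_j$,
$$\lambda_j-\bar\lambda_j=f(u_\theta+Y+\xi)-f(u_\theta)=m_\theta Y+\tfrac12f''(u_\theta)Y^2+O(|Y|^3+|\xi|).$$
Apply $S$ and use (2), (10) and $|Y^3|_\varepsilon\le\|Y\|_\infty^2|Y|_\varepsilon\le C\|Y\|^3$. This proves the first claim. By Cauchy–Schwarz, these indices contribute at most $C\varepsilon\sqrt\ell\,(|Y|_\varepsilon+|\xi|_\varepsilon)=O(R)$ to the second expression. ∎

**Dynkin's formula.** Let $F(\theta,y)$ be $C^1$ on $\mathbb R\times H$, with derivatives bounded on bounded sets and $F(0,0)=0$. Let $\nabla F$ be its gradient in $y$, and put $\Delta_jF=F(\theta,y+k_j)-F(\theta,y)$. Apply the chain rule for paths of finite variation and compensate the jumps. For $t\le\tau$ this gives
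$$F(\theta_t,Y_t)=\int_0^t\mathcal GF\,ds+M^F_t,\qquad \mathcal GF=\dot\theta\,\partial_\theta F+\langle\nabla F,b\rangle+\sum_j\lambda_j\big(\Delta_jF-\langle\nabla F,k_j\rangle\big). \tag{11}$$
Here $M^F_t=\sum_j\int_0^{t\wedge\tau}\Delta_jF(\theta_s,Y_{s-})\,(dZ_j-\lambda_j\,ds)$ is a square-integrable martingale. Distinct neurons never spike together, so
$$\langle M^F\rangle_t=\int_0^{t\wedge\tau}\sum_j\lambda_j(\Delta_jF)^2\,ds. \tag{12}$$

## 4. Stability

**Lemma 4.** *If $\eta$ is a small enough constant, then $\mathbb E\int_0^\tau R_t\,dt\to0$, and $\sup_{t\le\tau}\|Y_t\|\to0$ in probability.*

*Proof.* Take $F=\|y\|^3$. Then $\nabla F=3\|y\|y$ and $|\Delta_jF-\langle\nabla F,k_j\rangle|\le C(\|y\|+\varepsilon)\|k_j\|^2$. The quadratic term in Lemma 3 has norm $O(\|Y\|^2)$ by (2). So (5) and (6) give
$$\mathcal GF\le-3\kappa\|Y\|^3+C\|Y\|^4+C\|Y\|^2R+C\varepsilon\ell(\|Y\|+\varepsilon).$$
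Choose $\eta$ so that $2C\eta\le\kappa$, and use $C\varepsilon\ell\|Y\|\le\kappa\|Y\|^3+C'(\varepsilon\ell)^{3/2}$. Then
$$\mathcal GF\le-\kappa\|Y\|^3+C\big((\varepsilon\ell)^{3/2}+\delta e^{-t}\big).$$
By (11), every stopping time $\tau'\le\tau$ satisfies
$$\mathbb E\|Y_{\tau'}\|^3+\kappa\,\mathbb E\int_0^{\tau'}\|Y_t\|^3dt\le C\big(T\sqrt{\varepsilon\ell^3}+\delta\big).$$
The right side tends to $0$ because $\beta<1/3$. Taking $\tau'=\tau$ proves the first claim. For the second, fix $\gamma>0$, take $\tau'=\tau\wedge\inf\{t:\|Y_t\|\ge\gamma\}$ and apply Markov's inequality. ∎

## 5. The corrected phase

Define quadratic forms on $H$ by
$$B_\theta(h)=-\frac1n\Big(\frac12\int m'_\theta h^2+\langle h,p_\theta\rangle\langle h,p'_\theta\rangle\Big),\qquad Q^\varepsilon_\theta(h)=\int_0^\infty B_\theta\big(e^{-sA^\varepsilon_\theta}h\big)\,ds .$$
The integral converges because $\|e^{-sA^\varepsilon_\theta}\|\le e^{-\kappa s}$ by (5). Differentiating $Q^\varepsilon_\theta(e^{-tA^\varepsilon_\theta}h)$ at $t=0$ gives
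$$\langle\nabla Q^\varepsilon_\theta(h),A^\varepsilon_\theta h\rangle=B_\theta(h). \tag{13}$$

Both $A^\varepsilon_\theta$ and $B_\theta$ are $C^1$ in $\theta$ for the operator norm, with uniformly bounded derivatives. This follows from (2) and from $m'\in L^\infty$, $m''\in L^1$ and $p',p''\in H$. Duhamel's formula then gives $\|\partial_\theta e^{-sA^\varepsilon_\theta}\|\le Cse^{-\kappa s}$. Hence $Q^\varepsilon_\theta$ is $C^1$ in $\theta$, and
$$|Q^\varepsilon_\theta(h)|+|\partial_\theta Q^\varepsilon_\theta(h)|\le C\|h\|^2. \tag{14}$$

Our second test function is
$$\Psi(\theta,y)=\theta-\frac{\langle y,p_\theta\rangle}n+Q^\varepsilon_\theta(y).$$
Its drift and bracket are governed by two deterministic functions:
$$v_\varepsilon(\theta)=\frac1\varepsilon\sum_j\bar\lambda_j\,Q^\varepsilon_\theta(k_j),\qquad \varrho_\varepsilon^2(\theta)=\frac1{\varepsilon n^2}\sum_j\bar\lambda_j\langle k_j,p_\theta\rangle^2 .$$

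**Lemma 5.** *We have $\mathcal G\Psi=\varepsilon v_\varepsilon(\theta)+O(R)$ and $\sum_j\lambda_j(\Delta_j\Psi)^2=\varepsilon\varrho_\varepsilon^2(\theta)+O(R)$.*

*Proof.* The function $F=\theta-\langle y,p_\theta\rangle/n$ is affine in $y$, so
$$n\,\mathcal GF=-\langle Y,p_\theta\rangle\big(n+\langle Y,p'_\theta\rangle\big)-\langle b,p_\theta\rangle .$$
Apply (3) to $g=m_\theta p_\theta$ and to $g=m'_\theta$. Both have norm $O(e^{-c\ell})$ in $L^2(D^c)$, so
$$A^\varepsilon_\theta p_\theta=np_\theta+O(\varepsilon),\qquad \big\langle S(f''(u_\theta)Y^2),p_\theta\big\rangle=\langle Sm'_\theta,Y^2\rangle=\int m'_\theta Y^2+O(\varepsilon\|Y\|^2).$$
Lemma 3, self-adjointness and (10) now give
$$\langle b,p_\theta\rangle=-n\langle Y,p_\theta\rangle+\tfrac12\int m'_\theta Y^2+O(R).$$
The linear terms cancel, leaving $\mathcal GF=B_\theta(Y)+O(R)$.

Since $Q^\varepsilon_\theta$ is quadratic,
$$\mathcal GQ^\varepsilon=\dot\theta\,\partial_\theta Q^\varepsilon_\theta(Y)+\langle\nabla Q^\varepsilon_\theta(Y),b\rangle+\sum_j\lambda_jQ^\varepsilon_\theta(k_j).$$
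By (13), (14) and Lemma 3, the three terms are $O(\|Y\|^3)$, $-B_\theta(Y)+O(R)$ and $\varepsilon v_\varepsilon(\theta)+O(R)$, respectively. Adding $\mathcal GF$ proves the first claim.

Next, $\Delta_j\Psi=-\langle k_j,p_\theta\rangle/n+O\big((\|Y\|+\varepsilon)\|k_j\|\big)$. By (6),
$$\sum_j\lambda_j(\Delta_j\Psi)^2=n^{-2}\sum_j\lambda_j\langle k_j,p_\theta\rangle^2+O\big(\varepsilon\ell(\|Y\|+\varepsilon)\big).$$
The error is $O(R)$ by (10). Replacing $\lambda_j$ by $\bar\lambda_j$ costs $O(R)$ by Lemma 3. ∎

It remains to find the limits of the two coefficients. Put
$$Q(h)=\int_0^\infty B_0(e^{-sA}h)\,ds, \tag{15}$$
$$\bar v=\int_{\mathbb R}f(u(y))\,Q(W_y)\,dy. \tag{16}$$

**Lemma 6.** *The integral (16) converges absolutely. Uniformly for $|\theta|\le\ell/2$, we have $v_\varepsilon(\theta)\to\bar v$ and $\varrho_\varepsilon^2(\theta)\to\varrho^2$.*

*Proof.* Consider the covariance form of the noise,
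$$\Gamma^\varepsilon_\theta(g,h):=\frac1\varepsilon\sum_j\bar\lambda_j\langle k_j,g\rangle\langle k_j,h\rangle=\big\langle S(f(u_\theta)g),h\big\rangle+O\big(|gh|(x_N)+|gh|(-x_N)\big).$$
The last term comes from the indices $|j|>N$. By (2), these forms are uniformly bounded on $H$.

Clearly $\varrho_\varepsilon^2(\theta)=\Gamma^\varepsilon_\theta(p_\theta,p_\theta)/n^2$. The operator $E_s=e^{-sA^\varepsilon_\theta}$ is self-adjoint, so $(E_sk_j)(x)=\langle k_j,E_sW_x\rangle$. Therefore
$$v_\varepsilon(\theta)=-\frac1n\int_0^\infty\Big(\frac12\int m'_\theta(x)\,\Gamma^\varepsilon_\theta(E_sW_x,E_sW_x)\,dx+\Gamma^\varepsilon_\theta(E_sp_\theta,E_sp'_\theta)\Big)ds. \tag{17}$$

Take any $\theta=\theta(\varepsilon)$ with $|\theta|\le\ell/2$, and move the spatial origin to $\theta$. This turns $u_\theta,p_\theta,m_\theta$ into $u,p,m$. It shifts the grid, whose endpoints still tend to $\pm\infty$. In these coordinates, (3) shows that $Sg\to W*g$ for each $g\in H$. This has two consequences.

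- The operators $A^\varepsilon_\theta$ converge strongly to $A$. They are uniformly bounded, so expanding the exponential gives $E_s\to e^{-sA}$ strongly.
- Since elements of $H$ vanish at infinity, $\Gamma^\varepsilon_\theta(g,h)\to\Gamma(g,h):=\int f(u)gh$. By uniform boundedness, the same holds along norm-convergent arguments.

In particular, $\varrho_\varepsilon^2(\theta)\to\Gamma(p,p)/n^2=\varrho^2$.

The two integrands in (17) are bounded by $Ce^{-2\kappa s}|m'(x)|$ and $Ce^{-2\kappa s}$. By dominated convergence, $v_\varepsilon(\theta)$ tends to the right side of (17) with $\Gamma$, $e^{-sA}$ and $\theta=0$. Now write $\Gamma(g,h)=\int f(u(y))\langle W_y,g\rangle\langle W_y,h\rangle\,dy$. The resulting integrals converge absolutely, by the same bounds and Cauchy–Schwarz. Integrating in $y$ last gives (16). ∎

## 6. Proof of Theorem 1

Let $M=M^\Psi$. By (14), $|\Psi(\theta,Y)-\theta|\le C(\|Y\|+\|Y\|^2)$. So (11), (12) and Lemmas 4–6 give
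$$\sup_{t\le\tau}|\theta_t-\bar v\varepsilon t-M_t|\to0\ \text{ in probability},\qquad \mathbb E\sup_{t\le\tau}\big|\langle M\rangle_t-\varrho^2\varepsilon t\big|\to0. \tag{18}$$

In particular, $\mathbb EM_\tau^2$ is bounded, so $\theta_\tau$ is bounded in probability. If $\tau<T/\varepsilon$, then $|\theta_\tau|\ge\ell/2$ or $\|Y_\tau\|\ge\eta$. The first event has vanishing probability because $\ell\to\infty$, and the second by Lemma 4. Hence $\mathbb P(\tau=T/\varepsilon)\to1$. By (9) and Lemma 4,
$$\sup_{t\le T/\varepsilon}\|U_t-u_{\theta_t}\|_{L^2}\to0\quad\text{in probability}. \tag{19}$$

Set $\psi^\varepsilon_r=M_{r/\varepsilon}/\varrho$. This martingale has jumps of size $O(\varepsilon)$. By (18) and $\mathbb P(\tau=T/\varepsilon)\to1$, its bracket tends to $r$ in probability for each $r\le T$. By the martingale central limit theorem, $\psi^\varepsilon$ converges in law to a standard Brownian motion.

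Since $\|u_\theta-u_{\theta'}\|_{L^2}\le\|p\|_{L^2}|\theta-\theta'|$, part (ii) follows from (18) and (19). Part (i) follows from (19) in the same way, because (7) gives $\sup_{t\le T_0}|\theta_t|\le T_0\|p\|\sup_{t\le T_0}\|Y_t\|$, which tends to $0$ in probability. ∎

## 7. Complement: the value and sign of the drift

**Proposition 7.** *For all $h\in H$,*
$$Q(h)=-\frac1{2n}\int_0^\infty\Big(\int_{\mathbb R}f''(u)\,u'\,(e^{sL}h)^2\,dx\Big)ds. \tag{20}$$
*If (S) holds, then $\bar v>0$.*

The right side of (20) is half the Hessian of the isochron map, as computed in [1, Appendix C]. So (16) is the constant of [1, Remark 2.5], whose sign is not determined there. Positivity means that the low-activity state invades the high-activity state, although the deterministic front stands still.

*Proof.* Let $P$ be the orthogonal projection onto $p$. By Lemma 2, $\|e^{sL}-P\|\le e^{-2\kappa s}$. Differentiating $p=W*(mp)$ gives $Lp'=-W*(m'p)$, that is,
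$$\int m'ph=-\langle Lh,p'\rangle\qquad(h\in H).$$
Taking $h=p$ gives $\int m'p^2=0$. Hence the right side of (20) converges and defines a bounded quadratic form $\tilde Q$. We write $\tilde Q(\cdot,\cdot)$ for its polarisation.

Integrating exact derivatives in $s$, and using $\langle p,p'\rangle=0$, we find
$$2\tilde Q(-Lh,h)=-\frac1{2n}\int m'h^2,\qquad 2\tilde Q(p,h)=\frac1n\langle Ph-h,p'\rangle=-\frac1n\langle h,p'\rangle .$$
Thus $2\tilde Q(Ah,h)=B_0(h)$. Integrating this identity along $e^{-sA}h$ and comparing with (15) gives $\tilde Q=Q$.

Now assume (S). Then $u-a$ is odd, $m$ is even and $m'$ is odd. On $(0,\infty)$ we have $m'\le0$, and $m'$ is not identically zero there because $m(0)>1>m(\infty)$.

Consider the cone of functions $h\in H$ with $h(x)\ge h(-x)\ge0$ for all $x>0$. The map $h\mapsto W*(mh)$ preserves it, since for $x>0$
$$W*(mh)(x)-W*(mh)(-x)=\int_0^\infty\big(W(x-z)-W(x+z)\big)\,m(z)\,\big(h(z)-h(-z)\big)\,dz\ge0 .$$
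For $y>0$, the function $W_y$ lies in this cone, with strict inequalities. Expanding $e^{sL}=e^{-s}e^{s(L+1)}$ shows that $e^{sL}W_y(x)>e^{sL}W_y(-x)>0$ for $x>0$. So $Q(W_y)>0$ by (20), and $Q(W_{-y})=-Q(W_y)$ by reflection. Therefore
$$\bar v=\int_0^\infty Q(W_y)\,\big(f(u(y))-f(u(-y))\big)\,dy>0.\qquad∎$$

## References

1. E. Luçon, C. Poquet, *Neural Field Equations and Hawkes processes: long-term stability of traveling wave profiles in the neutral case*, arXiv:2507.19236.
2. G. B. Ermentrout, J. B. McLeod, *Existence and uniqueness of travelling waves for a neural network*, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 461–478.
3. E. Lang, W. Stannat, *$L^2$-stability of traveling wave solutions to nonlocal evolution equations*, J. Differential Equations 261 (2016), 4275–4297.
4. J. Chevallier, A. Duarte, E. Löcherbach, G. Ost, *Mean field limits for nonlinear spatially extended Hawkes processes with exponential memory kernels*, Stochastic Process. Appl. 129 (2019), 1–27.
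5. Z. Agathe-Nerine, *Stability of wandering bumps for Hawkes processes interacting on the circle*, arXiv:2307.05982.
6. G. S. Katzenberger, *Solutions of a stochastic differential equation forced onto a manifold by a large drift*, Ann. Probab. 19 (1991), 1587–1628.
7. T. Funaki, *The scaling limit for a stochastic PDE and the separation of phases*, Probab. Theory Related Fields 102 (1995), 221–288.
8. A. Etheridge, R. Forien, T. Hughes, S. Penington, *Fluctuations for fully pushed stochastic fronts*, arXiv:2604.00128.
9. C. Kuehn, J. M. Tölle, *A gradient flow formulation for the stochastic Amari neural field model*, arXiv:1807.02575.
10. J. Krüger, W. Stannat, *Front propagation in stochastic neural fields: a rigorous mathematical framework*, arXiv:1406.2675.
11. G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan, *Martingale approach to some limit theorems*, in Papers from the Duke Turbulence Conference, Duke University, 1977.
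12. C. Hamster, H. J. Hupkes, *Travelling waves for reaction-diffusion equations forced by translation invariant noise*, arXiv:1906.01844.
13. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
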